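\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
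\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{Long-root theta lifts in split and quaternionic exceptional groups\\
\large Composition series, unitary spectrum, and automatic continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G_1\times G_2$ be the dual pair formed by a long-root $\SL_2$ and
its centralizer in a real exceptional group with minimal representation
$\Pi$. For split $E_6,E_7,E_8$, Savin has shown that the theta
correspondence of Harish--Chandra modules is one-to-one. We compute all
big theta lifts of irreducible modules, in both directions, for these
three groups and for the quaternionic forms of $F_4,E_6,E_7,E_8$.
The lifts to $G_2$ are explicit subquotients of degenerate principal
series. In the split cases they are uniserial of length at most three.
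In the quaternionic cases they have one, two or three irreducible
quotients, and we determine exactly when Howe duality fails. For all
seven pairs we prove that the lift to $G_2$ preserves unitarity, we
decompose the unitary completion of $\Pi$, and we show that the smooth
and algebraic correspondences coincide. The proofs rest on a closed
formula for the action of $\fg_1\oplus\fg_2$ on $\Pi$.
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $H$ be one of the seven groups in the table below. In type $E$ we
take the real points of the simply connected algebraic group, and in
type $F_4$ the nonlinear double cover. We call the first three rows
\emph{split} and the last four \emph{quaternionic}. Let $\Pi$ be the
minimal Harish--Chandra module of $H$ \cite{BK,GW}. Let $G_1$ be the
connected subgroup attached to a long root, and $G_2$ its connected
centralizer. Thus $G_1\simeq\SL_2(\R)$ in type $E$. In type $F_4$ it is
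the metaplectic group, and we consider only its genuine modules. The
Euclidean Jordan algebra $J$ and the integer $d$ govern the calculations.
\begin{center}
\begin{tabular}{c c c c}
\toprule
$H$ & Lie algebra of $G_2$ & $J$ & $d$\\
\midrule
$E_{6(6)}$ & $\mathfrak{sl}_6(\R)$ & $\Herm_4(\R)$ & $1$\\
$E_{7(7)}$ & $\mathfrak{so}(6,6)$ & $\Herm_4(\C)$ & $2$\\
$E_{8(8)}$ & $\mathfrak e_{7(7)}$ & $\Herm_4(\mathbb H)$ & $4$\\
\midrule
$F_{4(4)}$ & $\mathfrak{sp}_6(\R)$ & $\Herm_3(\R)\oplus\R$ & $1$\\
$E_{6(2)}$ & $\mathfrak{su}(3,3)$ & $\Herm_3(\C)\oplus\R$ & $2$\\
$E_{7(-5)}$ & $\mathfrak{so}^*(12)$ & $\Herm_3(\mathbb H)\oplus\R$ & $4$\\
$E_{8(-24)}$ & $\mathfrak e_{7(-25)}$ & $\Herm_3(\mathbb O)\oplus\R$ & $8$\\
\bottomrule
\end{tabular}
\end{center}
Fix compatible complexified Cartan decompositions $\fh=\fk\oplus\fp$ and
$\fg_i=\fk_i\oplus\fp_i$, with compact groups $K$ and $K_i$. The big
theta lift of a finite-length $(\fg_1,K_1)$-module $\pi$ is
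\[
 \Theta(\pi)=(\Pi\otimes\pi^\vee)_{(\fg_1,K_1)},
\]
and $\theta(\pi)$ denotes its maximal semisimple quotient. The reverse
lift $\Theta(\rho)$ of a $(\fg_2,K_2)$-module is defined in the same way.

In the split cases Savin \cite[Theorem~1.1]{Savin} proved that
$\theta(\pi)$ is irreducible whenever $\pi$ is, and that $\pi$ is the
only irreducible quotient of $\Theta(\theta(\pi))$. His theorem does not
identify these modules, or decide when the big lifts are irreducible.
We determine them, for all seven pairs, and then pass from
Harish--Chandra modules to unitary and smooth representations.

We need notation on both sides. Let $E,H_0,F$ be an
$\mathfrak{sl}_2$-triple in $\fg_1$ with $H_0\in\fk_1$ and $F=\overline E$,
and put $\Omega=(H_0+1)^2+4FE$. Let $\varepsilon\in\{0,1\}$ in type $E$
and $\varepsilon\in\{\pm\frac12\}$ in type $F_4$. The principal series
$P(s,\varepsilon)$ has a basis of vectors $\xi_k$ of weight
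$k\in\varepsilon+2\Z$, with
\[
 E\xi_k=\tfrac12(s+1+k)\xi_{k+2},\qquad
 F\xi_k=\tfrac12(s+1-k)\xi_{k-2},\qquad \Omega=s^2.
\]
It is reducible exactly when $s$ or $-s$ lies in $\varepsilon+1+2\Z$.
The other irreducible modules are the $s$-dimensional modules $V_s$ in
type $E$, and the modules $D_k^\pm$ with weights $\pm k,\pm(k+2),\ldots$.
Here $k\in\Z_{>0}$ in type $E$ and $k\in\frac12+\Z$ in type $F_4$.

The $K_2$-types $\tau_x$ of $\Pi$ are indexed by the set $\cX$ of
$x\in\R^3$ such that
\begin{equation}\label{eq:X}
 x_1-x_2,\ x_2-x_3\in d+2\Z_{\geq0},\qquad
 x_2+x_3\in\begin{cases}d+2\Z_{\geq0}&\text{(split)},\\
                        2\Z&\text{(quaternionic)}.\end{cases}
\end{equation}
Let $w(x)$ be the median of the three numbers $x_1,-x_2,x_3$; in the
split cases $w(x)=x_3$. Put
\[
 \cX_\varepsilon=\{x\in\cX:w(x)\in\varepsilon+2\Z\},\qquad
 \cX(\pi)=\{x\in\cX:w(x)\text{ is a weight of }\pi\}.
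\]
The group $G_2$ has a Siegel parabolic subgroup, whose nilradical is a
Jordan algebra of rank three. The corresponding degenerate principal
series $I(s,\varepsilon)$, normalized in Section~\ref{sec:principal},
is the sum of the $\tau_x$ with $x\in\cX_\varepsilon$. Its irreducible
subquotients are therefore specified by their types. Given $\pi$, we
write a condition in square brackets for the irreducible subquotient
whose types are the $x\in\cX(\pi)$ satisfying that condition. The symbol
$[p,q]$ stands for the condition that exactly $p$ coordinates of $x$ are
$>s$ and exactly $q$ are $<-s$.

\begin{theorem}\label{thm:main}
Consider any of the seven dual pairs. Let $\pi$ be an irreducible
$(\fg_1,K_1)$-module with weights in $\varepsilon+2\Z$, on which
$\Omega=s^2$ with $\re s\geq0$.
\begin{enumerate}
\item The functor $\Theta$ is exact, and
$\Theta(P(-s,\varepsilon))\simeq I(s,\varepsilon)$. The lift
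$\Theta(\pi)$ is the subquotient of $I(s,\varepsilon)$ with types
$\tau_x$, $x\in\cX(\pi)$.
\item In the cases listed in Table~\ref{tab:main}, the radical
filtration of $\Theta(\pi)$ has the layers shown there; the top layer
is $\theta(\pi)$. In every other case $\Theta(\pi)$ is irreducible.
\item Every irreducible $(\fg_2,K_2)$-module $\rho$ with
$\Theta(\rho)\ne0$ is a summand of $\theta(\pi)$ for exactly one $\pi$.
For this $\pi$ we have $\dim\Hom(\Pi,\pi\boxtimes\rho)=1$, and
\[
 \Theta(\rho)\simeq\begin{cases}
 \pi&\text{if $\Theta(\pi)$ is semisimple},\\
 P(s,\varepsilon)&\text{otherwise}.\end{cases}
\]
\item If $\pi$ is unitarizable, so is $\Theta(\pi)$. With hats denoting
unitary completions,
\[
 \widehat\Pi|_{G_1\times G_2}\simeq
 \int^\oplus\widehat\pi\boxtimes\widehat{\Theta(\pi)}\,d\mu(\pi),
\]
where $\mu$ is the Plancherel measure of $G_1$ (its genuine part in
type $F_4$).
\item For every irreducible $\rho$, each homomorphism
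$\Pi\to\pi\boxtimes\rho$ extends to a continuous
$G_1\times G_2$-map between the Casselman--Wallach globalizations.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{l l l l}
\toprule
$H$ & $\pi$ & layers of $\Theta(\pi)$, top first & present when\\
\midrule
split $E_6$ & $P(s,\varepsilon)$, $2\leq s\in\varepsilon+2\Z$
   & $[x_2<s]$ & always\\
 & & $[s<x_2]$ & always\\
\addlinespace
split $E_6$ & $V_s$ & $[x_1<s]$ & $s>2$\\
 & & $[s<x_1]$ & always\\
\addlinespace
split $E_7,E_8$ & $V_s$ & $[x_1<s]$ & $s>2d$\\
 & & $[x_2<s<x_1]$ & $s>d$\\
 & & $[s<x_2]$ & always\\
\midrule
all quaternionic & $D_k^+$, $k>0$ & $[x_3\geq k]\oplus[x_2\leq-k]$ & always\\
\addlinespace
quaternionic $E_n$ & $V_s$ & $[0,0]$ & $s>d$\\
 & & $[1,0]\oplus[0,1]$ & $s>d/2$\\
 & & $[2,0]\oplus[1,1]\oplus[0,2]$ & always\\
\addlinespace
$F_4$ & $D_k^+$, $k<0$ & $[-s<x_3,\ x_2<s]$ & always\\
 & & $[x_2>s]\oplus[x_3<-s]$ & always\\
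\bottomrule
\end{tabular}
\caption{The rows for $D_k^+$ apply also to $D_k^-$, after replacing
$x$ by $(-x_3,-x_2,-x_1)$.}\label{tab:main}
\end{table}

In the split cases, parts (1)--(3) contain Savin's theorem; his type
$\sigma_k$ is $\tau_{(|k|+2d,|k|+d,k)}$. In the quaternionic cases
uniqueness of the irreducible quotient is false. It fails precisely for
$D_k^\pm$ with $k>0$ and for $V_s$ with $s\leq d$. Thus each discrete
series has two partners, and in type $E$ the trivial representation has
three. Part (5) says that the same partners and multiplicities occur
for smooth representations.

The argument starts from the decomposition
$\Pi=\bigoplus_xB_x\otimes\tau_x$, in which $B_x$ is the universal
$(\fg_1,K_1)$-module generated by a vector of weight $w(x)$. In the split
cases this is due to Savin \cite[Section~4]{Savin}. The new step is to
compute the maps $B_x\to B_{x'}$ by which $\fp_2$ acts. Each sends the
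generator to the generator multiplied by
\[
 1,\qquad E,\qquad F,\qquad\text{or}\qquad\tfrac14(\Omega-t^2),
\]
for an explicit number $t$. Parts (1)--(3) are read off from this list.
Part (4) uses in addition Wilson's orthogonality relation, and part (5)
is deduced from part (4) by an estimate for subharmonic functions.

We work in the Brylinski--Kostant model \cite{BK}, realized on
polynomials on $J_\C$ as in Achab--Faraut \cite{AF}. The formula for $E$
and $F$ in Section~\ref{sec:action} is a form of the one in \cite{BK}.
Composition series of degenerate principal series of this kind are
known, and the method of finding them from transitions between compact
types is standard; see Sahi \cite{Sahi}, Zhang \cite{Zhang} and
\O rsted--Zhang \cite{OZ}. The use of orthogonal polynomials to
diagonalize a Casimir operator in a branching problem is also not ours;
see Sepp\"anen \cite{Sep}, and Yuan \cite{Yuan} for Wilson polynomials.

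Section~\ref{sec:setup} sets up the polynomial models, and
Section~\ref{sec:action} computes the action of the dual pair.
Section~\ref{sec:principal} proves part (1), Section~\ref{sec:walls}
parts (2) and (3), and Sections~\ref{sec:unitary} and~\ref{sec:smooth}
parts (4) and (5).

For split $p$-adic groups of type $E$, the correspondence and its
relation to degenerate principal series are due to Hanzer--Savin
\cite{HS}. Over $\R$, Loke--Savin \cite{LS} prove finite length of big
lifts for thirteen split pairs. The different pair
$\mathrm{PGL}_2\times F_4$ is treated by Savin \cite{SavinF4} and, in
the unitary setting, by Frahm--Labriet \cite{FL}. For the long-root pair
in the Hermitian form of $E_7$, where the spectrum is discrete, see Du
\cite{Du}.

\section{The dual pairs and the polynomial models}\label{sec:setup}
We realize the $K$-types of $\Pi$ as spaces of polynomials, and record
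the facts about these spaces that will be used.

\subsection{The compact spectrum}
The eigenvalues of $H_0$ grade $\fk=\fk(-1)\oplus\fk(0)\oplus\fk(1)$,
where $\fk(0)$ belongs to $K_0=K_1K_2$. The vector $E$ is a
highest-weight vector in $\fp$; call its weight $\psi$. The Hermitian
symmetric space $K/K_0$ is the conformal compactification of
$J_\C=\fk(-1)$. By \cite{BK,GW}, the module $\Pi$ is irreducible and
unitarizable, and
\[
 \Pi=\bigoplus_{n\geq0}\Pi_n,\qquad \Pi_n=V_K(\psi_0+n\psi).
\]
Here $\psi_0=0$ in the split cases. In the quaternionic cases $\Pi_0$ is
the representation $\Sym^d\C^2$ of the factor $\SU(2)$ of $K$.

Let $\be$ be the unit of $J$, $\Delta$ its determinant, of degree four,
and $\Sigma=K_0\be$ the Shilov boundary. The group $K_1$ acts on $J_\C$
by scalars. Call $\lambda\in\Z^4$ \emph{dominant} if it is weakly
decreasing on the indices of each simple factor of $J$; the factor $\R$
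has index $4$. The polynomials on $J_\C$ are the sum of inequivalent
irreducible $K_0$-modules $\cP_\lambda$, of degree $\sum\lambda_i$, for
dominant $\lambda\geq0$ \cite[Chapter~XI]{FKbook}. We have
$\cP_{\lambda+\one}=\Delta\cP_\lambda$, where $\one=(1,1,1,1)$.

By the Borel--Weil theorem $\Pi_n$ is a space of polynomials on $J_\C$.
On a simple factor of rank $r$, put $\ell=n$ if $r>1$ and $\ell=n+d$ if
$r=1$. The reproducing kernel of $\Pi_n$ is the product, over the
factors, of $h(z,-z')^\ell$, where $h$ is the generic norm. Likewise
$X\mapsto\phi_X$ identifies $\fp$ with the space having $\ell=1$ on each
factor. The subspaces $\C F,\fp_2,\C E$ are its parts of degree $0,2,4$.
Multiplication of polynomials is a $K$-map $\fp\otimes\Pi_n\to\Pi_{n+1}$.

\subsection{Norms and products}
Put $\delta=(\frac{3d}2,d,\frac d2,0)$ in the split cases and
$\delta=(d,\frac d2,0,0)$ in the quaternionic cases. We replace
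$(n,\lambda)$ by
\[
 N=n+\delta_1,\qquad a=\lambda+\delta,\qquad b_i=N-a_i.
\]
On a simple factor write
$(y)_\lambda=\prod_i(y-(i-1)\frac d2)_{\lambda_i}$.
Faraut--Kor\'anyi \cite[Section~3]{FK} prove that
$h^{-y}=\sum(y)_\lambda K_\lambda$, where $K_\lambda$ is the reproducing
kernel of $\cP_\lambda$ for the Fischer inner product, and that on
$\cP_\lambda$ this inner product is $(1+(r-1)\frac d2)_\lambda$ times
that of $L^2(\Sigma)$. Take $y=-\ell$. It follows that $\Pi_n$ is the sum
of the $\cP_\lambda$ with $\lambda$ dominant and all $a_i,b_i\geq0$; we
then call $(N,a)$ \emph{admissible}. It also follows that any
$K$-invariant norm on $\Pi_n$ is given on $\cP_\lambda$ by
\begin{equation}\label{eq:FK}
 \|f\|^2=\kappa_N\prod_{i=1}^4\Gamma(a_i+1)\Gamma(b_i+1)\,
          \|f\|^2_{L^2(\Sigma)},
\end{equation}
with $\kappa_N>0$ independent of $\lambda$.

For $S\subset\{1,2,3,4\}$ let $\one_S$ be its indicator vector. The
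\emph{Pieri rule} says that
\begin{equation}\label{eq:pieri}
 \phi_X\cP_\lambda\subset\bigoplus_{|S|=2}\cP_{\lambda+\one_S}
 \qquad(X\in\fp_2),
\end{equation}
and that each component with $\lambda+\one_S$ dominant is nonzero for
some $X$. Indeed, $\cP_{\lambda''}$ occurs in
$\cP_{\lambda'}\cP_\lambda$ exactly when its spherical polynomial occurs
in the product of the other two. The spherical polynomials are Jack
polynomials with parameter $2/d$, and those in $\fp$ are elementary
symmetric functions. Multiplication by an elementary symmetric function
adds all possible vertical strips, with positive coefficients
\cite[Chapter~VI, (6.24) and Section~10]{Mac}.

\subsection{The real structure}
Let $B$ be the Killing form, so that $B(X,\overline{X'})$ is a
$K$-invariant inner product on $\fp$. By consideration of weights,
$B(\cdot,\Delta)$ is a multiple of evaluation at $0$. Translations
preserve $B$, so pairing with $f=\Delta(\cdot-z')$ is the same multiple
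of evaluation at $z'$. The conjugate of $f$ in $\fp$ is therefore a
fixed multiple of the kernel $h(\cdot,-z')$. For $z,z'\in\Sigma$,
\[
 h(z,-z')=\Delta(z)\overline{\Delta(z+z')}=\Delta(z)\overline{f(-z)},
\]
as one sees by moving $z$ to $\be$. These $f$ span $\fp$, and the
multiple has absolute value one because conjugation is an involution.
Rescale $X\mapsto\phi_X$ by a phase to remove it. Then adjust the phase
of $E$, and rescale $\phi$ by a positive number. We obtain
\begin{equation}\label{eq:conj}
 \phi_E=\Delta,\qquad\phi_F=1,\qquad
 \phi_{\overline X}=\Delta\overline{\phi_X}\ \text{ on }\Sigma
 \quad(X\in\fp_1\oplus\fp_2).
\end{equation}

\subsection{The $K_2$-types}
Since $K_2$ fixes $E$ and $F$, it acts on $\fp$ by substitution and
preserves $\Delta$. It acts on $\Pi_n$ by substitution times a character
$\eta$, which is independent of $n$ because multiplication by $\phi_F$
is equivariant. Put $\Sigma_1=\{z\in\Sigma:\Delta(z)=1\}$. Each of its
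points is $\sum e^{i\vartheta_j}c_j$ for a Jordan frame $(c_j)$, with
$\sum\vartheta_j=0$. So $\Sigma_1$ is connected, and $\Sigma=K_1K_2\be$
gives $\Sigma_1=K_2\be$. Restriction embeds $\cP_\lambda\subset L^2(\Sigma)$
isometrically in $L^2(\Sigma_1)$, all measures having mass one. The image
depends only on $\lambda$ modulo $\Z\one$, that is, on
\begin{equation}\label{eq:x}
 x=(a_1+a_2-a_3-a_4,\ a_1-a_2+a_3-a_4,\ -a_1+a_2+a_3-a_4).
\end{equation}
Let $\tau_x$ be this image, with the action of $K_2$ twisted by $\eta$.
The numbers $x_2-x_3$, $x_1-x_2$, $x_2+x_3$ are $2(a_i-a_{i+1})$ for
$i=1,2,3$, so $x$ ranges over the set \eqref{eq:X}.

Let $\beta_1,\ldots,\beta_4$ be Harish-Chandra's strongly orthogonal
roots in $\fk(1)$. Then $\psi=\frac12\sum\beta_i$. No $\beta_i$ is longer
than the long root $\psi$, so all have the length of $\psi$. On a simple
factor, $\cP_\lambda\subset\Pi_n$ has highest weight
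$\sum(\lambda_i-\frac\ell2)\beta_i$, and the half-sum of positive roots
of $\fk(0)$ projects to $\frac d4\sum(r+1-2i)\beta_i$. Adding these over
all factors gives $\sum(a_i-\frac N2)\beta_i$. The component along $\psi$
shows that $H_0$ acts by $\sum a_i-2N$. The component orthogonal to
$\psi$ shows that the $\tau_x$ are pairwise inequivalent, and that the
Casimir operator of $\fk_2$ acts on $\tau_x$ by
\begin{equation}\label{eq:casimir}
 \tfrac14|\psi|^2|x|^2+\text{constant}.
\end{equation}

\section{Lifts of the \texorpdfstring{$K_2$}{K2}-types and the action of
the dual pair}\label{sec:action}
We compute the action of $\fp_1$ and $\fp_2$ by one formula, and express
it in terms of generators of the multiplicity spaces.

\subsection{A formula for the action}
Write $f\in\cP_\lambda\subset\Pi_n$ as $e_{N,a}\otimes f|_{\Sigma_1}$. Then
\[
 \Pi=\bigoplus_{x\in\cX}B_x\otimes\tau_x,
\]
where $B_x$ has as a basis the symbols $e_{N,a}$, for admissible $(N,a)$
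satisfying \eqref{eq:x}. If $|S|$ is even and $\lambda+\one_S$ is
dominant, define
\begin{equation}\label{eq:T}
 T_Se_{N,a}=e_{N+1,a+\one_S}
   -c_N\prod_{i\in S}b_i\prod_{i\notin S}a_i\ e_{N-1,a-\one_{S^c}},
 \qquad c_N=\frac1{N(N+1)}.
\end{equation}
If the last index is not admissible, then on some simple factor either
the last $a_i$ is zero with $i\notin S$, or the first $b_i$ is zero with
$i\in S$. The second term is then zero.

Call $x,x'\in\cX$ \emph{neighbors} if they differ by $\pm2$ in a single
coordinate. The six sets $S$ of size two produce the six such changes.
We write $T_{x',x}:B_x\to B_{x'}$ for the corresponding $T_S$. For
$X\in\fp_2$ let $m_{x',x}(X):\tau_x\to\tau_{x'}$ be multiplication by
$\phi_X$ followed by orthogonal projection. The Pieri rule gives
$m_{x',x}\ne0$, and \eqref{eq:conj} gives
$m_{x',x}(X)^*=m_{x,x'}(\overline X)$.

\begin{proposition}\label{prop:action}
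The polynomial models of the $\Pi_n$ can be scaled so that $E$ and $F$
act on $B_x$ by $T_{\{1,2,3,4\}}$ and $T_\varnothing$, and $X\in\fp_2$ acts
on $B_x\otimes\tau_x$ by
\begin{equation}\label{eq:action}
 \sum_{x'\text{ neighbor of }x}T_{x',x}\otimes m_{x',x}(X).
\end{equation}
The $e_{N,a}$ are orthogonal, and the invariant norm can be scaled so that
\begin{equation}\label{eq:norm}
 \|e_{N,a}\|^2=\frac{\prod_i\Gamma(a_i+1)\Gamma(b_i+1)}
                    {\Gamma(N+1)\Gamma(N+2)}.
\end{equation}
\end{proposition}
\begin{proof}
An element $X\in\fp$ acts by $X^++X^0+X^-$, where the terms change $n$
by $1,0,-1$. For the constant polynomial $1\in\Pi_n$, the functional
$X\mapsto\langle X^01,1\rangle$ is $K_0$-invariant, hence zero. So
$\langle X^0k1,k1\rangle=0$ for all $k\in K$. The integral kernel of $X^0$
thus vanishes on the diagonal, and $X^0=0$. By irreducibility the raising
part is a nonzero multiple of the Cartan product at each level. Scale the
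models so that $X^+$ is multiplication by $\phi_X$.

Unitarity gives $X^-=-(\overline X^+)^*$. By \eqref{eq:FK},
\[
 \frac{\|e_{N,a}\|^2}{\|e_{N-1,a-\one_{S^c}}\|^2}
   =\frac{\kappa_N}{\kappa_{N-1}}\prod_{i\in S}b_i\prod_{i\notin S}a_i.
\]
Together with \eqref{eq:pieri} and \eqref{eq:conj}, this proves the
formulas for the action with $c_N=\kappa_N/\kappa_{N-1}$. It remains to
find this ratio for $n\geq1$. The diagonal part of $[E,F]=H_0$ is
\begin{equation}\label{eq:bracket}
 c_{N+1}\Bigl(\prod(a_i+1)-\prod(b_i+1)\Bigr)
 -c_N\Bigl(\prod a_i-\prod b_i\Bigr)=\sum a_i-2N.
\end{equation}
In terms of the elementary symmetric functions $\sigma_j$ of the
$a_i-b_i$, it reads
\[
 \bigl(c_{N+1}(N+2)^3-c_NN^3-4\bigr)\sigma_1
 +\bigl(c_{N+1}(N+2)-c_NN\bigr)\sigma_3=0.
\]
For large $N$ the admissible $a$ contain a product of four two-element
sets, on which the multi-affine functions $\sigma_1,\sigma_3$ are
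independent. Both coefficients then vanish, which forces
$c_N=1/(N(N+1))$. This expression satisfies \eqref{eq:bracket}
identically. For $n\geq1$ and $\lambda=0$ the coefficient of $c_N$ in
\eqref{eq:bracket} is $\prod b_i\ne0$, so descending induction gives the
same value for all $n\geq1$. Formula \eqref{eq:norm} follows.
\end{proof}

\subsection{Generators and transitions}
For $x\in\cX$, arrange $x_1,-x_2,x_3$ in decreasing order as
\[
 u\geq w\geq-v.
\]
Thus $w=w(x)$. Since $u+w\geq x_1-x_2\geq d$ and $v-w\geq x_2-x_3\geq d$,
\begin{equation}\label{eq:uv}
 u,v\geq|w|,\qquad u,v\geq d/2.
\end{equation}
In the split cases the order of $x_1,-x_2,x_3$ does not depend on $x$.
In the quaternionic cases these numbers are congruent modulo $2$. In
either case a step from $x$ to a neighbor $x'$ changes exactly one of
$u,v,w$, by $\pm2$. Call the step \emph{outward} if $u$ or $v$ increases,
\emph{inward} if $u$ or $v$ decreases, and \emph{level} if $w$ changes.
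When $x_i'=x_i\pm2$, put
\[
 t=t(x',x)=\tfrac14(|x'|^2-|x|^2)=1\pm x_i.
\]
Reversing the step changes the sign of $t$. An outward step has $t=1+u$
or $t=1+v$, and a level step to $w\pm2$ has $t=1\pm w$.

\begin{theorem}\label{thm:transition}
Let $g_x$ be the basis vector of $B_x$ with least $N$. It has weight
$w$, and it gives an isomorphism
$B_x\simeq U(\fg_1)\otimes_{U(\fk_1)}\C_w$. The maps $T_{x',x}$ commute
with $\fg_1$ and satisfy
\begin{equation}\label{eq:square}
 T_{x,x'}T_{x',x}=\tfrac14(\Omega-t^2).
\end{equation}
On generators they are given by
\begin{equation}\label{eq:steps}
 T_{x',x}\,g_x=\begin{cases}
 g_{x'}&\text{for an outward step},\\
 \frac14(\Omega-t^2)g_{x'}&\text{for an inward step},\\
 Fg_{x'}&\text{if }w(x')=w+2,\\
 Eg_{x'}&\text{if }w(x')=w-2.
 \end{cases}
\end{equation}
\end{theorem}
\begin{proof}
Let $a^0$ be the solution of \eqref{eq:x} with least entry $0$, and $N_x$
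its greatest entry. The triple $(u,w,v)$ is $(x_1,x_3,x_2)$ if
$a_4\leq a_3$, is $(x_1,-x_2,-x_3)$ if $a_3\leq a_4\leq a_1$, and is
$(-x_2,x_1,-x_3)$ if $a_1\leq a_4$. In each case the entries of $a^0$
are, in some order,
\begin{equation}\label{eq:a0}
 N_x=\tfrac12(u+v),\qquad\tfrac12(u+w),\qquad\tfrac12(v+w),\qquad0.
\end{equation}
The admissible indices for $x$ are $(N_x+j+l,a^0+j\one)$ with
$j,l\in\Z_{\geq0}$. Hence $g_x=e_{N_x,a^0}$, and its weight is $w$. By
\eqref{eq:T}, $E^jF^lg_x$ is the basis vector with indices $j,l$ plus
terms with smaller $N$. The PBW theorem gives the first assertion. Since
$\fp_2$ commutes with $\fg_1$ and $m_{x',x}\ne0$, each $T_{x',x}$ is a
$\fg_1$-map.

For $|S|$ even, two applications of \eqref{eq:T} give
\begin{equation}\label{eq:jacobi}
 T_{S^c}T_Se_{N,a}=e_{N+2,a+\one}-M_Se_{N,a}
      +c_Nc_{N-1}\prod_ia_ib_i\ e_{N-2,a-\one},
\end{equation}
where the last term is absent if $\prod a_ib_i=0$, and
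\[
 M_S=c_{N+1}\prod_{i\in S}(a_i+1)\prod_{i\notin S}(b_i+1)
     +c_N\prod_{i\in S}b_i\prod_{i\notin S}a_i.
\]
Put $y_i=a_i-b_i$ for $i\in S$ and $y_i=b_i-a_i$ otherwise, and let
$\sigma_j$ now be the elementary symmetric functions of the $y_i$. Then
\begin{align*}
 16M_S&=\frac{\prod(N+2+y_i)}{(N+1)(N+2)}+\frac{\prod(N-y_i)}{N(N+1)}\\
 &=\frac{(N+2)^3+N^3}{N+1}+4\sigma_1+2\sigma_2+\frac{2\sigma_4}{N(N+2)}.
\end{align*}
We have $4\sigma_1+2\sigma_2=(\sigma_1+2)^2-4-\sum y_i^2$. Neither
$\sum y_i^2$ nor $\sigma_4$ depends on the even set $S$. Therefore
\[
 4T_{S^c}T_S+(1+\tfrac12\sigma_1)^2
\]
does not depend on $S$. For $S=\{1,2,3,4\}$ it is $\Omega$. For $|S|=2$ we
have $1+\frac12\sigma_1=t$. This proves \eqref{eq:square}.

For an outward or level step $N_{x'}\geq N_x$, so only the first term of
\eqref{eq:T} occurs in $T_{x',x}g_x$. It is the basis vector of $B_{x'}$
with $N=N_x+1$ and weight $w$, which is $g_{x'}$, $Fg_{x'}$ or $Eg_{x'}$
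as stated. The inward case follows from the outward case and
\eqref{eq:square}.
\end{proof}

\section{Lifts of the principal series}\label{sec:principal}
We realize the degenerate principal series on $\Sigma_1$ and write down a
map from $\Pi$ which proves part (1) of Theorem~\ref{thm:main}.

\subsection{The degenerate principal series}
\begin{proposition}\label{prop:degenerate}
There are a Siegel parabolic subgroup $Q\subset G_2$ and characters
$\eta_\varepsilon$ of its component group such that the normalized
induced module
\[
 I(s,\varepsilon)=\Ind_Q^{G_2}\bigl(\eta_\varepsilon\,
        \delta_Q^{3s/(2\dim G_2/Q)}\bigr)
\]
is $\bigoplus_{x\in\cX_\varepsilon}\tau_x$, with $X\in\fp_2$ acting on
$\tau_x$ by
\begin{equation}\label{eq:degenerate}
 \sum_{x'}\tfrac12\bigl(s+t(x',x)\bigr)\,m_{x',x}(X).
\end{equation}
Here $\delta_Q$ is the modular character.
\end{proposition}

The proof is given after the next calculation. Until then,
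$I(s,\varepsilon)$ denotes the space
$\bigoplus_{x\in\cX_\varepsilon}\tau_x$ with the operators
\eqref{eq:degenerate}.

\subsection{The intertwining map}
Let $\pi$ have finite length. By Theorem~\ref{thm:transition},
$\zeta\mapsto[g_x\otimes\zeta]$ identifies the weight space
$\pi^\vee_{-w(x)}$ with $(B_x\otimes\pi^\vee)_{(\fg_1,K_1)}$. Hence
\begin{equation}\label{eq:Theta}
 \Theta(\pi)=\bigoplus_{x\in\cX}\pi^\vee_{-w(x)}\otimes\tau_x.
\end{equation}
In particular $\Theta$ is exact. Every element of $\varepsilon+2\Z$ is a
value of $w$, as one sees by taking $x_1,x_2$ large, so $\Theta(\pi)\ne0$
if $\pi\ne0$.

For $\re s\geq0$ and $x\in\cX_\varepsilon$ put
\[
 \gamma_x(s)=e^{\pi iw/2}\,\Gamma\Bigl(\frac{s+1+u}2\Bigr)
                          \Gamma\Bigl(\frac{s+1+v}2\Bigr).
\]
This is finite and nonzero by \eqref{eq:uv}. Let
$f_{x,s}:B_x\to P(-s,\varepsilon)$ be the $\fg_1$-map sending $g_x$ to
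$\gamma_x(s)\xi_w$. We claim that
\begin{equation}\label{eq:intertwine}
 f_{x',s}T_{x',x}=\tfrac12(s+t)f_{x,s}.
\end{equation}
Evaluate on $g_x$ and use \eqref{eq:steps}. For an outward step,
$\gamma_{x'}=\frac12(s+t)\gamma_x$. For an inward step,
$\gamma_x=\frac12(s-t)\gamma_{x'}$ and $\Omega=s^2$. For a level step,
$\gamma_{x'}=-\gamma_x$, while in $P(-s,\varepsilon)$
\[
 F\xi_{w+2}=-\tfrac12(s+1+w)\xi_w,\qquad
 E\xi_{w-2}=-\tfrac12(s+1-w)\xi_w.
\]
This proves the claim in all cases. Consequently the map
\[
 \Phi_s=\bigoplus_{x\in\cX_\varepsilon}f_{x,s}\otimes1:\
 \Pi\longrightarrow P(-s,\varepsilon)\boxtimes I(s,\varepsilon),
\]
taken to be zero on the other types, commutes with $\fg_1$, $K_2$ and
$\fp_2$. By \eqref{eq:Theta} it induces a bijection
$\Theta(P(-s,\varepsilon))\to I(s,\varepsilon)$. In particular
\eqref{eq:degenerate} does define a $(\fg_2,K_2)$-module. An irreducible
$\pi$ as in Theorem~\ref{thm:main} is a subquotient of
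$P(-s,\varepsilon)$. So part (1) will follow from
Proposition~\ref{prop:degenerate}.

\begin{proof}[Proof of Proposition~\ref{prop:degenerate}]
By \eqref{eq:conj}, the functional $X\mapsto\phi_X(\be)$ on $\fp_2$ is
real. Choose a real $Y\in\fp_2$ such that it is a positive multiple of
$B(\cdot,Y)$, and let $Q$ be the parabolic subgroup defined by $Y$.
At a point $z=\sum z_jc_j$ of $\Sigma_1$, the products $z_iz_j$ with
$i\ne j$ are values of functions $\phi_X$ with $\phi_X(\be)=1$. So all
$\phi_X$, $X\in\fp_2$, agree at $z$ and $\be$ exactly when $z=\pm\be$. Thus
\[
 G_2/Q=K_2Y=\Sigma_1/\{\pm1\}.
\]
This space has dimension $\dim J-1$, and $K_2\cap Q$ has the semisimple
Lie algebra $\operatorname{der}J$.

In the split cases $\operatorname{der}J$ fixes only a line in $\fp_2$, so
$Q$ is maximal. The maximal parabolic subgroups of codimension $9,15,27$
in the three groups are the Siegel ones. In the quaternionic cases the
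relative root system is $C_3$, with multiplicities $d$ and $1$. The
Siegel parabolic has codimension $3d+3=\dim J-1$. The others have
codimensions $4d+1,5d+2,5d+3,6d+2,6d+3$. The only coincidence is the
Heisenberg parabolic of $\mathfrak{su}(3,3)$, whose compact part is not
semisimple. Hence $Q$ is a Siegel parabolic in every case.

Modulo $2$, the number $w(x)\equiv x_3$ differs from $\sum\lambda_i$ by a
constant. The two spaces $\bigoplus_{\cX_\varepsilon}\tau_x$ are therefore
the even and the odd $K_2$-finite functions on $\Sigma_1$, twisted by
$\eta$. Each is induced from a character $\eta_\varepsilon$ of $K_2\cap Q$.
This character is trivial on the semisimple identity component, so it is
a character of the component group of $Q$.

Scale $Y$ so that $\operatorname{ad}Y$ has eigenvalues $0,\pm1$, and scale
$B$ so that $B(Y,Y)=1$. Then $Y$ is half the sum of three orthogonal long
coroots, so $|\psi|^2=3$. Put $\omega_X(k)=B(X,kY)$, and let $\Lambda$ be
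the nonnegative Casimir operator of $\fk_2$. The spectrum generating
formula of Branson--\'Olafsson--\O rsted \cite[Section~2]{BOO} says that,
in the compact picture of the module induced from a character whose
derivative at $Y$ is $3s/2$, an element $X\in\fp_2$ acts by
\[
 \tfrac32s\,\omega_X+\tfrac12[\Lambda,\omega_X].
\]
By \eqref{eq:casimir}, its component from $\tau_x$ to $\tau_{x'}$ is that
of $\frac32(s+t)\omega_X$. Now $\phi_X(k\be)=3c\,\omega_X(k)$ for some
$c>0$, so \eqref{eq:degenerate} is $c$ times the induced action of
$\fp_2$. Both are representations of $\fg_2$ with the same action of
$\fk_2=[\fp_2,\fp_2]$. Hence $c^2=1$ and $c=1$.
\end{proof}

\section{Walls and the structure of the big lifts}\label{sec:walls}
We find all submodules of $\Theta(\pi)$, and then compute the reverse
lifts. Throughout, $\pi,s,\varepsilon$ are as in Theorem~\ref{thm:main}.

\subsection{The forward lifts}
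By \eqref{eq:Theta}, $\Theta(\pi)$ is multiplicity free with types
$\cX(\pi)$. Let $x,x'\in\cX(\pi)$ be neighbors. By \eqref{eq:steps},
$T_{x',x}$ acts on the line $\pi^\vee_{-w(x)}$ by
\begin{equation}\label{eq:lines}
 1,\qquad\tfrac14(s^2-t^2),\qquad-F,\qquad-E
\end{equation}
in the four cases. The last two maps are nonzero, since they join
consecutive weights of an irreducible module. As $m_{x',x}\ne0$, we
obtain the following rule.

\begin{proposition}\label{prop:rule}
The submodules of $\Theta(\pi)$ correspond to the subsets of $\cX(\pi)$
which are closed under all steps within $\cX(\pi)$ other than the inward
steps with $t^2=s^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
On $\cX_\varepsilon$ we have $x_1\equiv x_3\equiv\varepsilon$ and
$x_2\equiv\varepsilon+d$ modulo $2$. Call a plane $x_i=\pm s$ a
\emph{wall} if it lies halfway between two consecutive elements of the
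congruence class of $x_i$. A step has $t^2=s^2$ exactly when it crosses a
wall. The walls cut $\cX_\varepsilon$ into \emph{chambers}, each defined by
an interval for each coordinate. A chamber is connected by steps within
it. Indeed, given two of its points, raise their first coordinates to the
larger of the two values, do the same with their second coordinates, and
then move the third. A step leaving $\cX(\pi)$ is a level step from an
extreme weight of $\pi$, and so has $t^2=s^2$. Thus $\cX(\pi)$ is a union
of chambers. By Proposition~\ref{prop:rule}, a wall inside $\cX(\pi)$ can
be crossed only in the direction of increasing $|x_i|$, and the chambers
in $\cX(\pi)$ are the composition factors. It remains to list them.

\emph{Irreducible principal series.} There are no walls for $x_1,x_3$.
There are none for $x_2$ if $d$ is even, or in type $F_4$, where
$x_2\equiv-\varepsilon$. For split $E_6$, the plane $x_2=s$ is a wall when
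$s\in\varepsilon+2\Z$. The least value of $x_2$ is $1+\varepsilon$, so
both sides are occupied exactly when $s\geq2$.

\emph{Other modules, split cases.} For $D_k^\pm$ we have
$x_1>x_2>\pm x_3\geq k>s$, so there is one chamber. For $V_s$ we have
$|x_3|<s$ and $\varepsilon\equiv s-1$. The plane $x_1=s$ is a wall, and
$x_2=s$ is a wall if $d$ is even. The least values of $x_1,x_2$ are
$2d+\varepsilon$ and $d+\varepsilon$. This gives the chambers and the
conditions in the table.

\emph{Other modules, quaternionic cases.} For $V_s$ all six planes are
walls, and $\cX(V_s)$ consists of the $x$ with some $|x_i|<s$. The
chambers are the $[p,q]$ with $p+q\leq2$. Such a chamber is nonempty when
$3-p-q$ coordinates, spaced by $d$, fit between $1-s$ and $s-1$, that is,
when $(2-p-q)d\leq2(s-1)$. Next,
\[
 \cX(D_k^+)=\{x_3\geq k\}\cup\{x_1\geq k,\ x_2\leq-k\}
 \subset\cX_\varepsilon.
\]
If $k>0$, a step within either set has $|t|\geq k+1>s$. No step joins
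the two sets, since both $x_2$ and $x_3$ have opposite signs on them. The
lift is therefore a direct sum of two irreducible modules. If $k<0$, then
$s=1-k$, and the walls are $x_1=-s$, $x_2=s$, $x_3=-s$. They give the three
chambers in the table; the first contains $(k+2,k+1,k)$. The involution
$x\mapsto(-x_3,-x_2,-x_1)$ negates $w$ and gives the result for $D_k^-$.

Finally, in each list with several layers, a coordinate can be moved
outward to its wall and across it, once the coordinates beyond it have
been moved far enough. So each constituent leads to every constituent of
the next layer that differs from it by one wall. No other crossings are
possible. This gives the stated radical filtrations.
\end{proof}

\begin{remark}
In the quaternionic cases the summand $[x_3\geq k]$ of $\Theta(D_k^+)$,
$k>0$, is the scalar lowest-weight module generated by the character
$\tau_{(k+2d,k+d,k)}$, of weight $k+d$. For $d=8$ this shift of weight is
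the one in the Ikeda-type lift of Kim--Yamauchi \cite{KY}.
\end{remark}

\subsection{The reverse lifts}
\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose $\Theta(\rho)\ne0$, and consider the quotient
$\Pi\twoheadrightarrow\Theta(\rho)\boxtimes\rho$. Choose a type $\tau_x$
of $\rho$ and a neighbor $x'\in\cX$. Let $X_j$ be an orthonormal basis of
$\fp_2$, and write $\operatorname{pr}$ for the isotypic projections. By
\eqref{eq:action}, \eqref{eq:square} and Schur's lemma,
$\sum_j\operatorname{pr}_x\overline X_j\operatorname{pr}_{x'}X_j$ acts on
$B_x\otimes\tau_x$ by a positive multiple of $(\Omega-t^2)\otimes1$. On
the quotient it acts through the factor $\rho$ alone. Hence $\Omega$ is a
scalar $s^2$ on $\Theta(\rho)$.

It follows that $\Theta(\rho)$ is a quotient of $B_x/(\Omega-s^2)B_x$.
This module has one-dimensional weight spaces and is generated by one of
them, so it has a unique irreducible quotient $\pi$. Thus $\rho$ is a
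summand of $\theta(\pi)$ for this $\pi$ and no other. The space of
homomorphisms is a line because $\Theta(\pi)$ is multiplicity free. Let
$\cC$ be the chamber of $\rho$. If $\pi$ is a principal series it already
has all weights in $\varepsilon+2\Z$, so $\Theta(\rho)=\pi$, as asserted.
Assume from now on that it is not.

Suppose $\Theta(\pi)$ is semisimple. By the lists above, $\cC$ contains
points with $w$ any prescribed weight of $\pi$ and with $u,v$ arbitrarily
large. If $\pi$ has a highest weight, choose such an $x$ with $w(x)$
equal to it. Then $x$ has a neighbor $x'\notin\cC$ with $w(x')=w(x)+2$.
The space $B_{x'}\otimes\tau_{x'}$ vanishes in the quotient, so
$Eg_x=T_{x,x'}g_{x'}$ vanishes in $\Theta(\rho)$. Hence $\Theta(\rho)$ has
no weight above $w(x)$. A lowest weight is treated in the same way, and
$\Theta(\rho)=\pi$.

Suppose $\Theta(\pi)$ is not semisimple. Then $\pi$ is $V_s$, or $D_k^\pm$
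with $k<0$, and is the unique irreducible quotient of $P(s,\varepsilon)$.
A neighbor $x'\notin\cX(\pi)$ of $x\in\cC$ would have $|w(x')|=s+1$. By
\eqref{eq:uv} the numbers $u,v$, which are the same for $x$ and $x'$, would
exceed $s$. But in the top layers in question at most one coordinate
exceeds $s$ in absolute value. So all neighbors of points of $\cC$ lie in
$\cX(\pi)$.

Write the action on $\rho$ as $\sum r_{x',x}m_{x',x}(X)$, with scalars
$r_{x',x}$. A homomorphism $\Pi\to M\boxtimes\rho$ is a family of
$\fg_1$-maps $f_x:B_x\to M$, zero for $x\notin\cC$, such that
$f_{x'}T_{x',x}=r_{x',x}f_x$ whenever $x'\in\cC$ and $x$ is its neighbor.
All these $x$ lie in $\cX(\pi)$, and for them
$\Hom(B_x,P(s,\varepsilon))\to\Hom(B_x,\pi)$ is bijective. Hence
$\Pi\to\pi\boxtimes\rho$ lifts to $P(s,\varepsilon)\boxtimes\rho$. The lift
is onto, as $\pi$ is the unique irreducible quotient. So $\Theta(\rho)$
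maps onto $P(s,\varepsilon)$, and comparison of weights shows that the two
are equal.
\end{proof}

\section{The unitary correspondence}\label{sec:unitary}
We first construct invariant inner products on the lifts. We then find
the spectral measure of each $g_x$, which proves part (4).

\subsection{Preservation of unitarity}
Let $\pi$ be unitarizable. Since $EF$ and $FE$ are nonpositive, $s^2$ is
real and $s^2\leq(|w|-1)^2$ for each weight $w$. By \eqref{eq:uv}, the
number
\[
 \prod_\pm\Gamma\Bigl(\frac{1+u\pm s}2\Bigr)
          \Gamma\Bigl(\frac{1+v\pm s}2\Bigr)
\]
is finite and positive for $x\in\cX(\pi)$. Multiply the inner product of
the summand $\pi^\vee_{-w(x)}\otimes\tau_x$ of \eqref{eq:Theta} by it. An
outward step multiplies this number by $\frac14(t^2-s^2)$, and a level step
leaves it unchanged. Since $E^*=-F$ on $\pi^\vee$, the maps
\eqref{eq:lines} satisfy $T_{x',x}^*=-T_{x,x'}$. Hence
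$X^*=-\overline X$ for $X\in\fp_2$, and $\Theta(\pi)$ is unitarizable.

\subsection{The spectral measure of a generator}
We recall Wilson's theorem \cite{Wilson}, \cite[Section~9.1]{KLS}. Let
$\alpha_1,\ldots,\alpha_4$ be real numbers with positive pairwise sums and
with total $\alpha>2$. Put
\[
 A_j=\frac{(j+\alpha-1)\prod_{i>1}(j+\alpha_1+\alpha_i)}
          {(2j+\alpha-1)(2j+\alpha)},\qquad
 A_j'=\frac{j\prod_{1<i<l}(j+\alpha_i+\alpha_l-1)}
          {(2j+\alpha-2)(2j+\alpha-1)}.
\]
The monic polynomials in $\nu^2$ defined by
\begin{equation}\label{eq:wilson}
 (\nu^2+\alpha_1^2)W_j=W_{j+1}+(A_j+A_j')W_j+A_{j-1}A_j'W_{j-1}
\end{equation}
are orthogonal for a positive measure of total mass
$\prod_{i<l}\Gamma(\alpha_i+\alpha_l)/\Gamma(\alpha)$. This measure
consists of
\[
 \frac1{2\pi}\left|\frac{\prod_l\Gamma(\alpha_l+i\nu)}{\Gamma(2i\nu)}
 \right|^2d\nu\qquad(\nu>0)
\]
and of a nonzero atom at $\nu^2=-(\alpha_l+m)^2$ for each integer $m\geq0$
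with $\alpha_l+m<0$. The case of a zero parameter follows from the
positive case by dominated convergence.

Fix $x\in\cX_\varepsilon$ and take
\[
 (\alpha_1,\alpha_2,\alpha_3,\alpha_4)
   =\tfrac12(1+w,\ 1+u,\ 1+v,\ 1-w).
\]
The pairwise sums are positive by \eqref{eq:uv}, and $\alpha=N_x+2$. At the
index $(N,a)=(N_x+2j,a^0+j\one)$, formula \eqref{eq:a0} gives
$A_j=c_{N+1}\prod(a_i+1)$ and $A_j'=c_N\prod b_i$. In weight $w$ we have
$-FE=-\Omega/4+\alpha_1^2$. Comparing \eqref{eq:jacobi} with
\eqref{eq:wilson}, we find
\[
 W_j(-\Omega/4)\,g_x=(-1)^je_{N_x+2j,\,a^0+j\one}.
\]
For $j>0$ these vectors are orthogonal to $g_x$. By \eqref{eq:norm} and
\eqref{eq:a0}, $\|g_x\|^2$ equals the total mass above. So the spectral
measure of $-\Omega/4$ at the smooth vector $g_x$ has the same moments as
Wilson's measure. Both are supported on a half-line, since $-FE\geq0$.
The Wilson density decays exponentially in $\nu$, so its $j$-th moment is
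at most $C^{j+1}(2j)!$. By Carleman's criterion for the Stieltjes moment
problem the two measures are equal.

Put $s=2i\nu$. By the reflection formula, the continuous part of this
measure is
\begin{equation}\label{eq:density}
 |\gamma_x(2i\nu)|^2\mu_\varepsilon(\nu)\,d\nu,\qquad
 \mu_\varepsilon(\nu)=\frac{2\nu\sinh2\pi\nu}{\cosh2\pi\nu+\cos\pi\varepsilon}.
\end{equation}
The atoms are at the positive numbers $s=|w|-1,|w|-3,\ldots$. An
irreducible module containing the weight $w$ is determined by $s^2$. So
the continuous part corresponds to the unitary principal series of parity
$\varepsilon$, and the atoms to all discrete series containing $w$. In
other words, the spectral measure of $g_x$ is equivalent to the
restriction of $\mu$ to the representations containing the weight $w(x)$.

\subsection{The direct integral}
Since $G_1$ is of type I, we can write
$\widehat\Pi=\int^\oplus\widehat\pi\boxtimes\cH(\pi)\,d\mu'(\pi)$, with
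nonzero unitary representations $\cH(\pi)$ of $G_2$. The completion of
$B_x$ is then
\[
 \int^\oplus\widehat\pi\otimes\Hom_{K_2}(\tau_x,\cH(\pi))\,d\mu'(\pi).
\]
It has the cyclic vector $g_x$, of weight $w(x)$, and the weight spaces of
$\pi$ have dimension at most one. Hence, almost everywhere, $\tau_x$ has
multiplicity one in $\cH(\pi)$ if the component $g_x(\pi)$ is nonzero, and
multiplicity zero otherwise. Every weight is a value of $w$. The preceding
calculation thus shows that $\mu'$ is equivalent to $\mu$, and that almost
every $\cH(\pi)$ has exactly the types $\cX(\pi)$, each once.

Smooth vectors and the action of the enveloping algebra disintegrate
\cite{Penney}, and $\Pi$ has countable dimension. So, for almost every
$\pi$, taking components is a homomorphism from $\Pi$ to
$\pi\boxtimes\cH(\pi)_{K_2\text{-finite}}$. It induces a map
$\Theta(\pi)\to\cH(\pi)_{K_2\text{-finite}}$ which is nonzero on each type,
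and is therefore an isomorphism. This proves Theorem~\ref{thm:main}(4).

\section{The smooth correspondence}\label{sec:smooth}
We show that $\Phi_s$ grows at most polynomially on the $K$-types of
$\Pi$. The input is the mean-square bound on the imaginary axis supplied
by Section~\ref{sec:unitary}.

\begin{proposition}\label{prop:growth}
Fix $s_0$ with $\re s_0\geq0$, and give $P(-s_0,\varepsilon)$ the norm for
which the $\xi_k$ are orthonormal. There is a constant $C$ such that
\[
 \|f_{x,s_0}(e_{N,a})\|\leq(N+2)^C\|e_{N,a}\|
\]
for every $x\in\cX_\varepsilon$ and every basis vector $e_{N,a}$ of $B_x$.
\end{proposition}
\begin{proof}
Put $L=N+2|s_0|+2$. Below, $C$ denotes constants depending only on $H$
and $s_0$. Since $e_{N,a}\in U(\fg_1)g_x$, there is a polynomial $p$ with
\[
 f_{x,s}(e_{N,a})=\|e_{N,a}\|\,\gamma_x(s)p(s)\,\xi_k,
 \qquad k=\textstyle\sum a_i-2N.
\]
Let $G(s)=\gamma_x(s)p(\pm s)$, with either sign. It is holomorphic for
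$\re s>-1$. For imaginary $s$ the chosen norm on $P(\pm s,\varepsilon)$ is
invariant, so \eqref{eq:density} gives
\begin{equation}\label{eq:L2}
 \int_\R|G(2i\nu)|^2\mu_\varepsilon(\nu)\,d\nu\leq2.
\end{equation}
We also have the crude bound
\begin{equation}\label{eq:crude}
 \log|G(s)|\leq CL\log L\qquad(|s|\leq L,\ \re s\geq0).
\end{equation}
Indeed, \eqref{eq:T} for $E$ and $F$ expresses each basis vector through
those of the two preceding levels. In $P(\pm s,\varepsilon)$ the
coefficients of this recursion are $O(L^2)$, and there are at most $N$
levels. Moreover $\|e_{N,a}\|^{-1}\leq C\,\Gamma(N+2)$ by \eqref{eq:norm},
and $|\gamma_x(s)|\leq L^{CL}$ because $u,v\leq2N$.

Let $|s|\leq|s_0|+1$ and $\re s>0$. By subharmonicity, $\log|G(s)|$ is at
most the integral of $\log^+|G|$ over the boundary of the half-disc in
\eqref{eq:crude}, for harmonic measure at $s$. The circular arc has
harmonic measure at most $C/L$, and so contributes at most $C\log L$. On
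the diameter, harmonic measure is dominated by the Poisson measure of the
half-plane. This is a probability measure with density at most
$1/(\pi\re s)$. On the imaginary axis,
\[
 \log^+|G|\leq\tfrac12\log(1+|G|^2\mu_\varepsilon)
              +2\log(1+\mu_\varepsilon^{-1/4}).
\]
Since $\mu_\varepsilon(\nu)\geq C^{-1}\min(1,\nu^2)$, the function
$\mu_\varepsilon^{-1/4}$ is the sum of a bounded function and an
integrable one. Jensen's inequality and \eqref{eq:L2} bound the
contribution of the diameter by $C+C\log^+(1/\re s)$.

By Stirling's formula, $\log|\gamma_x(s)/\gamma_x(s_0)|=O(\log L)$,
uniformly for these $s$. Using both signs in the definition of $G$, we
conclude that
\[
 \log|\gamma_x(s_0)p(s)|\leq C\log L+C\log^+\frac1{|\re s|}
 \qquad(|s|\leq|s_0|+1,\ \re s\ne0).
\]
The left side is subharmonic on $\C$, and the last term is integrable on
the circle $|s-s_0|=1$. Averaging over this circle gives
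$\log|\gamma_x(s_0)p(s_0)|\leq C\log L$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(5)]
The globalization $\Pi^\infty$ consists of the sums of vectors in the
$\Pi_n$ whose norms decrease rapidly with $n$. The smooth principal series
of $G_1\times G_2$ has the same description in terms of its compact types
and the $L^2$-norm. For fixed $N$, different indices $a$ give different
$K_1\times K_2$-types, with highest weights of size $O(N)$. By
Proposition~\ref{prop:growth}, $\Phi_s$ therefore extends continuously to
\[
 \Pi^\infty\longrightarrow
 \bigl(P(-s,\varepsilon)\boxtimes I(s,\varepsilon)\bigr)^\infty.
\]
The extension commutes with the Lie algebras, and hence with the connected
group $G_1\times G_2$.

Write $\pi=M/M'$, with submodules $M'\subset M\subset P(-s,\varepsilon)$.
For $x\in\cX(\pi)$, the map $f_{x,s}$ takes values in $M$, and its
reduction spans $\Hom(B_x,\pi)$. For other $x$ this space is zero. So every
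homomorphism $\Pi\to\pi\boxtimes\rho$ vanishes on $\ker\Phi_s$, and factors
through the Harish--Chandra module $\Phi_s(\Pi)$. By the Casselman--Wallach
theorem \cite[Chapter~11]{Wallach}, the closure of $\Phi_s(\Pi)$ in the
smooth principal series is its globalization, and the map
$\Phi_s(\Pi)\to\pi\boxtimes\rho$ extends continuously to the
globalizations. Composing the two extensions completes the proof.
\end{proof}

\end{document}
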